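\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\title{Fluctuations of the longest increasing subsequence of Mallows permutation models with $L^1$ and $L^2$ distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mallows permutation models with $L^1$ and $L^2$ distances give $\sigma\in S_n$ a probability proportional to $\exp(-\beta\sum_i|\sigma(i)-i|^p)$, where $p=1$ or $2$. Zhong proved laws of large numbers for the length of the longest increasing subsequence in these models.

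We find the limiting distribution of this length, and the asymptotics of its variance and of the second-order term of its mean, in every regime with $\beta\to0$. The fluctuations change from Tracy--Widom to Gaussian at $\beta\asymp n^{-7/6}$ for the $L^1$ distance and at $\beta\asymp n^{-2}$ for the $L^2$ distance. At the transition the limit is a variational problem for the directed landscape. The variance is asymptotic to a constant times $n\beta^{5/8}$ for the $L^1$ distance when $n^{-1}\ll\beta\ll1$, and to a constant times $n\beta^{1/3}$ for the $L^2$ distance when $n^{-2}\ll\beta\ll1$. We also prove a central limit theorem for fixed $\beta$.
\end{abstract}

\section{Introduction}

For $\sigma\in S_n$, let $LIS(\sigma)$ be the largest $k$ for which there are $i_1<\dots<i_k$ with $\sigma(i_1)<\dots<\sigma(i_k)$. Baik, Deift and Johansson \cite{BDJ} proved that for uniform $\sigma$, $(LIS(\sigma)-2\sqrt n)/n^{1/6}$ converges to the GUE Tracy--Widom law $F_2$. Fluctuations are known for few non-uniform measures; see the discussion in \cite{BD}. This paper concerns the measures
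\[
\PP(\sigma)=Z_n^{-1}e^{-\beta H(\sigma)},\qquad H(\sigma)=\sum_{i=1}^n|\sigma(i)-i|^p,\qquad \beta>0,\ p\in\{1,2\},
\]
which belong to the family of Mallows \cite{Mal} and are called the $L^1$ and $L^2$ models. Most points $(i,\sigma(i))$ lie within distance of order $\beta^{-1/p}$ of the diagonal \cite{FM}.

Zhong \cite{Z} proved the following laws of large numbers. If $n^p\beta\to\theta\in(0,\infty)$, then $LIS(\sigma)/\sqrt n$ converges to a constant given by the limiting density of \cite{Muk}. If $n^{-p}\ll\beta\ll1$, then $LIS(\sigma)$ is asymptotic to $n\sqrt{2\beta}$ for $p=1$ and to $2\pi^{-1/4}n\beta^{1/4}$ for $p=2$. We know of no earlier result on the fluctuations in either model.

For the Mallows model with Kendall's $\tau$, laws of large numbers are due to Mueller and Starr \cite{MS} and to Bhatnagar and Peled \cite{BP}, who pointed out a connection with last passage percolation in a strip. Basu and Bhatnagar \cite{BB} proved a central limit theorem for that model with a fixed parameter. The closest fluctuation result is that of Dey, Joseph and Peled \cite{DJP}, who proved a Gaussian limit for Poisson last passage percolation confined to a thin strip.

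We compare the permutation with an inhomogeneous Poisson process, with an error smaller than the fluctuations however large $n$ is relative to $1/\beta$. Couplings with independent points were used for laws of large numbers in \cite{MS,BD}. Ours is one sweep of a Gibbs sampler, and it relies on concentration and mixing estimates that we derive from bounds on permanents.

We write $[n]=\{1,\dots,n\}$, and $C,c$ denote positive constants that may change from line to line. The relation $a\asymp b$ means $cb\le a\le Cb$. Throughout,
\[
w=\beta^{-1/p},\qquad v=\min\{n,w\}.
\]

\subsection{The centering and the limit laws}

By Sinkhorn's theorem \cite{Sin} there is a unique positive vector $(u_i)_{i\in[n]}$ such that the matrix $A$ below is doubly stochastic. We set
\[
A_{ij}=u_iu_je^{-\beta|i-j|^p},\qquad N=\sum_{i=1}^nu_i .
\]
The centering will be $2N$. For $\theta\ge0$, let $U_\theta$ be the positive continuous solution of $U_\theta(x)\int_0^1e^{-\theta|x-y|^p}U_\theta(y)\,dy=1$ on $[0,1]$. Thus $U_0\equiv1$, and $U_\theta^2$ is the restriction to the diagonal of the limiting density in \cite{Z}. Lemma \ref{scale} shows that $N\sim\sqrt n\int_0^1U_\theta$ if $n^p\beta\to\theta$, and that for $n\ge w\to\infty$,
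\begin{equation}\label{Nexp}
2N=\begin{cases}n\sqrt{2\beta}\,(1+O(\beta^2))+O(\beta^{-1/2}),&p=1,\\
2\pi^{-1/4}n\beta^{1/4}(1+O(\beta^2))+O(\beta^{-1/4}),&p=2.\end{cases}
\end{equation}

Let $\mathcal L$ be the directed landscape \cite{DOV}. The length $\|\pi\|$ of a continuous path $\pi$ is the infimum of $\sum_k\mathcal L(\pi(t_{k-1}),t_{k-1};\pi(t_k),t_k)$ over partitions of its time interval. For continuous $g\ge0$ put
\[
\HH_T(g)=\sup_{\pi:\,\pi(0)=\pi(T)=0}\Big\{\|\pi\|-\int_0^Tg(t,\pi(t))\,dt\Big\}.
\]
In particular $\HH_1(0)$ has law $F_2$. We abbreviate $\HH(T)=\HH_T(|x|^p)$.

\begin{proposition}\label{const}
The limits $\gamma_p=-\lim_{T\to\infty}\E\HH(T)/T$ and $\varsigma_p^2=\lim_{T\to\infty}\Var\HH(T)/T$ exist and lie in $(0,\infty)$.
\end{proposition}

We say that \emph{the central limit theorem holds} if $(LIS(\sigma)-\E LIS(\sigma))/\sd(LIS(\sigma))$ converges in law to a standard Gaussian.

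\subsection{Main results for the $L^1$ model}

\begin{theorem}\label{T1}
Let $\sigma$ be drawn from the $L^1$ model with $\beta=\beta_n\to0$.
\begin{itemize}
\item[(i)] If $n^{7/6}\beta\to\theta\in[0,\infty)$, then $(LIS(\sigma)-2N)/n^{1/6}\to\HH_1(2\theta|x|)$ in law and in the first two moments. For $\theta=0$ the limit is $F_2$.
\item[(ii)] If $n^{7/6}\beta\to\infty$ and $n\beta\to\theta\in[0,\infty)$, then the central limit theorem holds, and
\begin{align*}
2N-\E LIS(\sigma)&\sim2^{1/2}\gamma_1\,n^{3/4}\beta^{1/2}\textstyle\int_0^1U_\theta^{1/2},\\
\Var LIS(\sigma)&\sim2^{1/4}\varsigma_1^2\,n^{5/8}\beta^{1/4}\textstyle\int_0^1U_\theta^{3/4}.
\end{align*}
\item[(iii)] If $n\beta\to\infty$, then the central limit theorem holds, and
\[
2N-\E LIS(\sigma)\sim2^{1/4}\gamma_1\,n\beta^{3/4},\qquad \Var LIS(\sigma)\sim2^{-1/8}\varsigma_1^2\,n\beta^{5/8}.
\]
\end{itemize}
\end{theorem}

For $\beta\sim\theta/n$ with $\theta>0$, the length is thus of order $\sqrt n$, as in the uniform case, but its fluctuations are Gaussian and of order $n^{3/16}$.

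\subsection{Main results for the $L^2$ model}

\begin{theorem}\label{T2}
Let $\sigma$ be drawn from the $L^2$ model with $\beta=\beta_n\to0$.
\begin{itemize}
\item[(i)] Suppose that $n^2\beta\to\theta\in[0,\infty)$. Let $\bar U=\int_0^1U_\theta$, define $\psi$ by $\int_0^{\psi(t)}U_\theta=t\bar U$, and let $g(t,x)=4\theta\bar U^2x^2/U_\theta(\psi(t))^2$. Then $(LIS(\sigma)-2N)/N^{1/3}\to\HH_1(g)$ in law and in the first two moments. For $\theta=0$ the limit is $F_2$.
\item[(ii)] If $n^2\beta\to\infty$, then the central limit theorem holds, and
\[
2N-\E LIS(\sigma)\sim2^{2/3}\pi^{-1/12}\gamma_2\,n\beta^{5/12},\qquad\Var LIS(\sigma)\sim2^{1/3}\pi^{-1/6}\varsigma_2^2\,n\beta^{1/3}.
\]
\end{itemize}
\end{theorem}

Every sequence $\beta_n\to0$ has a subsequence in one of the listed regimes, and the laws of large numbers of \cite{Z} follow. We do not have closed forms for $\gamma_p$ and $\varsigma_p$.

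\subsection{Results common to both models}

Let $\hat L$ be the length of the longest increasing chain in a Poisson process on $(0,n]^2$ with intensity $\rho(x,y)=u_{\lceil x\rceil}u_{\lceil y\rceil}e^{-\beta|x-y|^p}$. Theorems \ref{T1} and \ref{T2} rest on the following comparison.

\begin{theorem}\label{T3}
Let $v\ge C$ and $h=(w/\sqrt v)^{p/(p+1)}$. There is a coupling in which
\begin{align*}
\Var(LIS(\sigma)-\hat L)&\le Cv^{-c}\max\{N^{2/3},Nh^{-1/2}\},\\
|\E LIS(\sigma)-\E\hat L|&\le Cv^{-c}\max\{N^{1/3},Nh^{-1}\}.
\end{align*}
\end{theorem}

\begin{theorem}\label{T4}
For either model and fixed $\beta>0$, there are $\mu,\varsigma>0$ such that $(LIS(\sigma)-\mu n)/\sqrt n$ converges in law to a centered Gaussian with variance $\varsigma^2$.
\end{theorem}

Section \ref{S2} collects background material and Section \ref{S3} analyzes the Poisson model. Section \ref{S4} proves concentration and mixing for the permutation. Theorem \ref{T3} is proved in Section \ref{S5}, and the other theorems in Section \ref{S6}.

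\section{Background and preliminary results}\label{S2}

Except in Section \ref{walksec} and the proof of Theorem \ref{T4}, $v$ exceeds a large absolute constant. Let $V(x)=|x|^p$, with $V'(0)=0$.

\subsection{The scaling vector}

\begin{lemma}\label{scale}
\begin{itemize}
\item[(a)] $u_i\asymp v^{-1/2}$. Hence $A_{ij}\asymp v^{-1}e^{-V((i-j)/v)}$ and $N\asymp n/\sqrt v$.
\item[(b)] $\log u_k-\log u_{k+1}=w^{-1}\sum_lA_{kl}V'((l-k)/w)+O(1/(vw))=O(1/w)$.
\item[(c)] Let $n\ge w$, $\kappa=\sum_{d\in\mathbb Z}e^{-\beta|d|^p}$ and $u_i=\kappa^{-1/2}(1+d_i)$. Then $\sum d_i^2\le Cw$ and $|\sum d_i|\le Cw$.
\item[(d)] If $n^p\beta\to\theta<\infty$, then $\sqrt n\,u_{\lceil nx\rceil}\to U_\theta(x)$ uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K_{ij}=e^{-\beta|i-j|^p}$, so that $u_i(Ku)_i=1$. Summing over an interval $I$ with $|I|\le v$ gives $(\sum_Iu_i)^2\le e|I|$. This yields in turn $Ku\le C\sqrt v$, $u\ge c/\sqrt v$, $Ku\ge c\sqrt v$ and $u\le C/\sqrt v$. Part (b) follows by expanding
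\[
u_k/u_{k+1}=\sum_lA_{kl}\exp\big(V(\tfrac{l-k}w)-V(\tfrac{l-k-1}w)\big).
\]
For (c), let $b_i=1-\kappa^{-1}\sum_{j\in[n]}K_{ij}\ge0$, so that $\sum b_i\le Cw$. We have $d_i/(1+d_i)+\kappa^{-1}(Kd)_i=b_i$. Multiply by $d_i$ and sum. Since $K$ is positive semidefinite, $\sum d_i^2\le Cw$. Summing without the factor $d_i$ gives $2\sum d_i=\sum(b_i+b_id_i+d_i^2/(1+d_i))=O(w)$.

Part (d) follows from the Arzel\`a--Ascoli theorem and the uniqueness of $U_\theta$. For uniqueness, let $r$ be the ratio of two solutions. Then $1/r(x)$ is an average of $r$ with positive weights. If $r$ were not constant, this would give both $\max r\cdot\min r<1$ and $\max r\cdot\min r>1$. So $r$ is constant, and $r=1$.
\end{proof}

Since $\kappa=2w(1+O(\beta^2))$ for $p=1$ and $\kappa=\sqrt\pi\,w(1+O(\beta^2))$ for $p=2$, part (c) gives \eqref{Nexp}.

\subsection{Two bounds on permanents}

The induction in part (b) below is the method of Huber and Law \cite{HL}.

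\begin{lemma}\label{perm}
Let $B$ be a positive $m\times m$ matrix and $\Psi(B)=\sum_{i,j}B_{ij}-2m$.
\begin{itemize}
\item[(a)] For every doubly stochastic $P$, $\log\per B\ge\Psi(B)+\frac12\log m-\sum_{i,j}(B_{ij}-P_{ij})^2/B_{ij}$.
\item[(b)] With $x_{ij}=B_{ij}/\sum_{k\ge i}B_{kj}$,
\[
\log\per B\le\Psi(B)+\sum_j\max_kB_{kj}+\sum_{i,j}B_{ij}(x_{ij}/2+x_{ij}^2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $S$ be the doubly stochastic scaling of $B$. The van der Waerden inequality \cite{Ego,Fal} gives $\per S\ge m!/m^m\ge\sqrt m\,e^{-m}$. Moreover
\[
\log\frac{\per B}{\per S}=\sum P_{ij}\log\frac{B_{ij}}{S_{ij}}\ge\sum P_{ij}\log\frac{B_{ij}}{P_{ij}}\ge\sum P_{ij}\Big(1-\frac{P_{ij}}{B_{ij}}\Big),
\]
and the last sum equals $\sum B_{ij}-m-\sum(B_{ij}-P_{ij})^2/B_{ij}$.

(b) Put $r_{m+1,j}=\max_kB_{kj}$ and $r_{ij}=r_{i+1,j}\exp(B_{ij}/r_{i+1,j})$. The submatrix with rows $i,\dots,m$ and column set $S$ has permanent at most $\prod_{j\in S}(r_{ij}/e)$. This follows by downward induction on $i$: expand along row $i$ and apply $y\le e^{y-1}$ to $y=\sum_{j\in S}B_{ij}/r_{i+1,j}$. Since $B_{ij}/r_{i+1,j}\le x_{ij}\le1$, we have $r_{ij}\le r_{i+1,j}+B_{ij}(1+x_{ij}/2+x_{ij}^2)$. Finally use $\log r_{1j}\le r_{1j}-1$.
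\end{proof}

\subsection{Poisson last passage percolation}

A point $(x,y)$ has \emph{time} $t=(x+y)/2$ and \emph{transversal coordinate} $z=(y-x)/2$. We write $P\prec Q$ for the strict coordinatewise order. Given a point set, $L(P,Q)$ is the largest size of an increasing chain in the half-open rectangle $(P,Q]$, and $L[a,b]$ is the same quantity for the square $(a,b]^2$. The \emph{excess} is $\X(P,Q)=L(P,Q)-2(t(Q)-t(P))$. The excess of an increasing curve is its number of points minus twice its duration.

A \emph{scale} $s$ comes with $h=s^2$ and $\ell=s^3$. We write $Y\preccurlyeq a$ if $\PP(Y>a+\theta)\le Ce^{-c\theta}$ for all $\theta\ge0$. We use three known facts.
\begin{itemize}
\item[(F1)] For the unit-rate process in a rectangle of area $r^2\ge1$, $|L-2r|/r^{1/3}\preccurlyeq0$ (\cite{LM,LMR}; see \cite[Theorem 2.2]{HS}). Also, $F_2$ has negative mean and unbounded support in both directions.
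\item[(F2)] For the unit-rate process, let $P,Q$ have $(t,z)$-coordinates $(\ell t_1,hx_1)$ and $(\ell t_2,hx_2)$. As $s\to\infty$, $\X(P,Q)/s\to\mathcal L(x_1,t_1;x_2,t_2)$ in law, uniformly on compact subsets of $\{t_1<t_2\}$ \cite{DV}.
\item[(F3)] Almost surely, geodesics of $\mathcal L$ exist, and on bounded time intervals
\[
\big|\mathcal L(x_1,t_1;x_2,t_2)+(x_1-x_2)^2/(t_2-t_1)\big|\le C\log^2(2+|x_1|+|x_2|)
\]
with a random $C$ \cite{DOV}.
\end{itemize}
In (F1), $r^2=\Delta t^2-\Delta z^2$, so $2\Delta t-2\Delta z^2/\Delta t\le2r\le2\Delta t-\Delta z^2/\Delta t$.

\subsection{A walk associated with the $L^1$ model}\label{walksec}

A \emph{cut} is an integer $a\in[0,n]$. The \emph{arc} $(k,\sigma(k))$ has length $|\sigma(k)-k|$, and it \emph{crosses} $a$ if $\min\{k,\sigma(k)\}\le a<\max\{k,\sigma(k)\}$. Let $D_a=|\{k\le a:\sigma(k)>a\}|$, so that $2D_a$ arcs cross $a$.

Let $p=1$, so that $H=2\sum_aD_a$. We recall the Motzkin path encoding of permutations; see \cite{GP}. Reveal $\sigma$ on the squares $[k]^2$ for $k=1,2,\dots$. After step $k$, exactly $D_k$ rows and $D_k$ columns are \emph{open}, that is, unmatched. If $D_{k-1}=d$, then step $k$ can be made in one way if $D$ increases and in $d^2$ ways if $D$ decreases. If $D$ stays constant it can be made in $2d+1$ ways, of which $d+1$ have $\sigma(k)\ge k$. Given $D$, these choices are independent and uniform.

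Put $E_k=D_{k-1}+\one[\sigma(k)\ge k]$ and $q=e^{-2\beta}$. Pairing up and down steps at each level shows that the walk $(D_0,E_1,D_1,\dots,D_n)$ has law proportional to $\prod_kq^{D_k}E_k$. Each half-step has an upper and a lower option: $E_k\in\{D_{k-1}+1,D_{k-1}\}$ and $D_k\in\{E_k,E_k-1\}$.

\begin{lemma}\label{walk}
\begin{itemize}
\item[(a)] The walk is a Markov chain. At each half-step, the odds of the upper option are nonincreasing in the current state $d$, and are at most $2w/d$.
\item[(b)] If $w\ge2$, there are $d_k\le2w$ with $\PP(|D_k-d_k|\ge\theta\sqrt w)\le C\sqrt w\,e^{-c\theta}$ for all $\theta\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
The total weights of continuations from $D_k=d$ and from $E_k=d$ satisfy
\[
\mathsf h_n=\one_{\{0\}},\quad\mathsf g_k(d)=d(\mathsf h_k(d)+\mathsf h_k(d-1)),\quad\mathsf h_{k-1}(d)=q^d(\mathsf g_k(d)+\mathsf g_k(d+1)).
\]
On generating polynomials these operations are multiplication by $1+x$ or $1+1/x$, the operator $x\partial_x$, and dilation. So all the polynomials have only real roots. By Newton's inequalities, $(d+1)\mathsf h_k(d+1)/\mathsf h_k(d)$ is nonincreasing, and $\mathsf g_k$ is log-concave. The ratios $r_k=\mathsf h_k(1)/\mathsf h_k(0)$ therefore satisfy
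\[
r_{k-1}\le q\,\frac{1+3r_k+r_k^2}{1+r_k}\le q(r_k+2).
\]
Hence $r_k\le2q/(1-q)\le w$, and $\mathsf h_k(d)\le w\mathsf h_k(d-1)/d$. The odds in (a) are $\mathsf g_k(d+1)/\mathsf g_k(d)$ and $\mathsf h_k(d)/\mathsf h_k(d-1)$, and (a) follows.

By reversal, $\PP(D_k=d)\propto q^{-d}\mathsf h_k(d)\mathsf h_{n-k}(d)$. So the mode $d_k$ is at most $2w$, and $(d+1)\PP(D_k=d+1)/\PP(D_k=d)$ is nonincreasing. Multiplying these ratios gives $\PP(D_k=d_k\pm j)\le C\exp(-c\min\{j^2/w,j\})$, and (b) follows.
\end{proof}

\section{The Poisson model}\label{S3}

An intensity $\lambda$ is \emph{admissible} at a large scale $s$ if, for a constant $\Gamma$,
\begin{equation}\label{adm}
\exp\Big(-\frac{\Gamma(1+z^2/h^2)}h\Big)\le\lambda\le\exp\Big(\frac{\Gamma-|z|/(\Gamma h)}h\Big).
\end{equation}
Constants in this section may depend on $\Gamma$. An intensity given on a square is extended to the plane so that the relevant bounds persist.

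\subsection{Uniform estimates}

A \emph{box} is a set $\{t_0\le t\le t_0+\ell,\ z_0\le z\le z_0+h\}$. The next lemma adapts arguments of Basu, Sidoravicius and Sly \cite{BSS}.

\begin{lemma}\label{unif}
\begin{itemize}
\item[(a)] Let $\lambda\equiv1$. Take two boxes whose times lie in an interval of length $4\ell$ and whose values of $z_0$ differ by $jh$. Then $\sup\X(P,Q)/s\preccurlyeq-cj^2$, where $P\prec Q$ range over the two boxes.
\item[(b)] Let $\lambda$ satisfy the lower bound in \eqref{adm}, let $z(O)=0$, and let $1\le J\le cs$. Then $\sup(-\X(O,Q))/s\preccurlyeq CJ^2$, where $Q$ ranges over $\ell/2\le t(Q)-t(O)\le3\ell$, $|z(Q)|\le Jh$. The same holds with time reversed.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: part (b) for $\lambda\equiv1$.} Choose $Q_k$ in the grid $8^{-k-1}\ell\mathbb Z\times4^{-k}h\mathbb Z$ with
\[
1\le\frac{t(Q)-t(Q_k)}{8^{-k-1}\ell}<2,\qquad|z(Q)-z(Q_k)|\le4^{-k}h.
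\]
Put $Q_{-1}=O$, and stop at the last $k$ for which $2^{-k}s$ exceeds a large constant. Then $O\prec Q_0\prec Q_1\prec\dots\prec Q$, and the final step has bounded duration. The step $(Q_{k-1},Q_k)$ takes at most $CJ32^k$ values. Its duration is of order $r=8^{-k}\ell$. Its displacement is at most $CJr^{2/3}$ and at most half its duration. By (F1), for each possible value,
\begin{equation}\label{onept}
-\X(Q_{k-1},Q_k)/r^{1/3}\preccurlyeq CJ^2 .
\end{equation}
So with probability $1-Ce^{-c\theta}$, for all $k$, every step of level $k$ has excess at least $-(CJ^2+Ck+\theta)2^{-k}s$. Summing over $k$ gives (b).

\emph{Step 2: part (a).} Take $O$ at time $\ell$ before the first box and $O'$ at time $\ell$ after the second, with the corresponding values of $z_0$. By Step 1, with probability at least $1/2$ all of the $\X(O,P)$ and $\X(Q,O')$ exceed $-Cs$. This event is increasing, so the Harris inequality gives
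\[
\PP(\sup\X(P,Q)>as)\le2\PP(\X(O,O')>(a-2C)s).
\]
Now apply (F1).

\emph{Step 3: part (b) in general.} It suffices to prove \eqref{onept}, and only for $\theta\le Cr^{2/3}$, since $L\ge0$. Take a longest chain of a unit-rate process for the step. Apply (a) and (F1) after the area-preserving diagonal map that turns the rectangle into a square. With probability $1-Ce^{-c\theta}$, the chain has at most $Cr$ points and stays within $(1+\sqrt\theta)r^{2/3}$ of the straight segment. Thinning to intensity $\min\{\lambda,1\}$ then deletes each of its points independently with probability at most $C(J^2+\theta)/h$. As $r/h\le r^{1/3}$, at most $C(J^2+\theta)r^{1/3}$ points are deleted, except with probability $e^{-c\theta}$.
\end{proof}

\subsection{Cutting at a point of the diagonal}

Let $O_\pm$ be the diagonal points at times $\pm s$. Given $K$, call $P$ \emph{well placed} if $|t(P)|\ge2\ell$ and one of the following holds, where $c_0$ is a small constant:
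\[
|z(P)|\le Kh,\qquad\text{or}\qquad t(P)\in\ell\mathbb Z\ \text{ and }\ |z(P)|+\ell\le c_0K|t(P)|/h .
\]

\begin{lemma}\label{cut}
Let $\Pi^-\subset\Pi^+$ be Poisson processes with admissible intensities, and let $K$ be an integer with $C\le K\le cs$. There is a variable $\Xi\preccurlyeq CK^2$ with the following property. If $P,Q$ are well placed, $t(P)<0<t(Q)$, and $\Pi^-\subset\omega\subset\Pi^+$ on $(P,Q]$, then
\[
L_\omega(P,Q)\le L_\omega(P,O_-)+L_\omega(O_+,Q)+\Xi s .
\]
\end{lemma}

\begin{proof}
Slab $k$ is the set $\{-k\ell\le t\le-(k-1)\ell\}$.

\emph{Step 1.} We construct $\xi_k\preccurlyeq C$, depending only on slab $k$, such that for $0\le j\le h$, every increasing curve crossing the slab in $\{|z|\ge jh\}$ has $\Pi^+$-excess at most $(\xi_k-cj)s$.

Consider the curves with $\lfloor\min|z|/h\rfloor=i\le h^3$. They meet one of two given boxes. They lie in a region where the intensity is at most $\lambda_i=\exp((\Gamma-\min\{i,h\}/\Gamma)/h)\asymp1$. Dominate by a homogeneous process, rescale, and split the curve at a point of the box. Summing Lemma \ref{unif}(a) over the positions of the endpoints shows that these curves carry at most $2\ell\sqrt{\lambda_i}+Y_is$ points, with $Y_i\preccurlyeq C$. Since $2\ell\sqrt{\lambda_i}\le2\ell+(C-c\min\{i,h\})s$, a union bound over $i$ handles these curves. The remaining curves lie in $\{|z|\ge h^4\}$, where the slab has bounded total intensity.

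\emph{Step 2.} Let $-\eta_ks$ be the $\Pi^-$-passage time across the square $(-k\ell+s,-(k-1)\ell-s]^2$ minus $2\ell$. Then $\eta_k\preccurlyeq C$ by Lemma \ref{unif}(b). Replace $\xi_k,\eta_k$ by their positive parts. These pairs are independent for different $k$.

Join $P$, a longest chain of $\omega$, and $Q$ by segments, and consider this curve up to time $0$. Suppose first that it meets $\{|z|\le Kh\}$ at a time at most $-2\ell$. Let $Y$ be the last such point, with $-(a+1)\ell<t(Y)\le-a\ell$. By Step 1 and Lemma \ref{unif}(a), the excess from $Y$ to time $0$ is at most
\[
s\Big(X_a+\sum_{k\le a}\xi_k-cK(a-2)\Big),\qquad X_a\preccurlyeq CK .
\]
Replace this part by a path from $Y$ to the diagonal at time $-(a-1)\ell$, followed by the squares above. The new path ends at $O_-$. By Lemma \ref{unif}(b) it carries at least $2|t(Y)|-s(X_a'+\sum_{k\le a}\eta_k)$ points, with $X'_a\preccurlyeq CK^2$. The variables $X_a,X_a'\ge0$ are suprema over all possible $Y$.

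Otherwise $t(P)=-a\ell$, and the same upper bound holds from $P$. We now skip $\lceil|z(P)|/\ell\rceil$ slabs and then use the squares. The skipped slabs cost at most $2c_0Kas$.

In both cases the loss is at most $s$ times
\[
\sup_{a\ge2}\Big\{X_a+X_a'+\sum_{k\le a}(\xi_k+\eta_k)-cKa/2\Big\}+2cK .
\]
For large $K$ this is $\preccurlyeq CK^2$, by Chernoff's bound and a union bound over $a$. Positive times are treated symmetrically.
\end{proof}

\begin{lemma}\label{dec}
Let $\lambda$ be admissible, and let $t_0<\dots<t_r$ have gaps at least $2\ell$. Put $L=L[t_0,t_r]$ and $L_k=L[t_{k-1},t_k]$. Then
\[
0\le\E L-\sum_k\E L_k\le Crs,\qquad\Big\|L-\E L-\sum_k(L_k-\E L_k)\Big\|_2\le C\sqrt r\,s .
\]
Moreover $\sd(L)\le Cs\sqrt{(t_r-t_0)/\ell}$.
\end{lemma}

\begin{proof}
Lemma \ref{cut} with constant $K$ gives the first claim. It also gives
\begin{equation}\label{three}
L=L[t_0,t_{k-1}]+L_k+L[t_k,t_r]+R_k,\qquad R_k\ge0,\quad\|R_k\|_2\le Cs .
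\end{equation}
Let $\FF_k$ be generated by the points in $(t_0,t_k]^2$. Then $\E[L|\FF_k]-\E[L|\FF_{k-1}]-(L_k-\E L_k)$ are martingale differences of norm at most $Cs$, which proves the second claim. For the last claim take gaps of order $\ell$, so that $\sd(L_k)\le Cs$ by Lemma \ref{unif}.
\end{proof}

\subsection{Convergence to the directed landscape}

\begin{proposition}\label{DL}
Fix $T$ and $g$, and let $s\to\infty$. Let $\lambda\le1$ satisfy the lower bound in \eqref{adm}. Suppose that for each $J$, $h(1-\lambda)-g(t/\ell,z/h)\to0$ uniformly on $(0,T\ell]^2\cap\{|z|\le Jh\}$. Then $(L[0,T\ell]-2T\ell)/s\to\HH_T(g)$ in law and in all moments.
\end{proposition}

\begin{proof}
We take $T=1$; the general case is the same. The rescaled variable has uniform exponential tails by (F1) and Lemma \ref{unif}(b), so it suffices to prove convergence in law. Realize the process as a thinning of a unit-rate process $\Pi$. Limits are taken in the order $s\to\infty$, $\delta\to0$, $J\to\infty$, with $1/\delta\in\mathbb N$. Constants may depend on $J$. Outside the square we take $\lambda=1-g/h$ near the diagonal.

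\emph{Step 1: discretization.} For $i\le1/\delta$, $|x|,|y|\le J$ and $|x-y|\le\delta^{1/4}$, consider the curves from $(t,z)=((i-1)\delta\ell,hx)$ to $(i\delta\ell,hy)$ in the tube $|z/h-x|\le\delta^{1/5}$. Let $\mathsf A_i(x,y)$ be their largest excess divided by $s$. Let $\mathsf B_i(x,y)$ be the same quantity for $\Pi$, minus $\delta g(i\delta,x)$. All other entries are $-\infty$. For such arrays set
\[
\Phi(\mathsf C)=\sup_{x_0=x_{1/\delta}=0}\sum_i\mathsf C_i(x_{i-1},x_i).
\]
Apply Lemma \ref{unif}(a) at the scales $s$ and $\delta^{1/3}s$. With probability tending to one, curves that reach $|z|=Jh$ have excess at most $-cJ^2s$, where $c$ is absolute. Likewise, the other curves have excess at most $-c\delta^{-1/2}s$ if they move by $\delta^{1/4}h$ within time $\delta\ell$. Hence $\Phi(\mathsf A)=(L[0,\ell]-2\ell)/s$ with probability tending to one.

We also record the following consequence of Lemma \ref{unif} at scale $\delta^{1/3}s$, for a homogeneous process of rate $1-O(1/h)$. Except with probability $O(\delta^2)$, the tube constraint changes no entry. Indeed, the unconstrained entries are at least $-C\delta^{-1/2}$, while leaving the tube costs $c\delta^{-3/5}$.

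\emph{Step 2: Lindeberg replacement.} Let $F$ be bounded, nondecreasing and $1$-Lipschitz. We replace $\mathsf A_i$ by $\mathsf B_i$ for one $i$ at a time. Write $G(\mathsf C_i)$ for $F(\Phi)$ as a function of the $i$th array; the other arrays are independent of it. We claim that
\begin{equation}\label{lind}
\limsup_{s\to\infty}|\E G(\mathsf A_i)-\E G(\mathsf B_i)|=o(\delta),\quad\text{uniformly in }i.
\end{equation}

First, the finite entries satisfy $|\mathsf A_i-\mathsf B_i|\le C\delta$ with probability tending to one. Indeed, the entries for $\Pi$ are realized by polynomially many chains, each with at most $3\delta\ell$ points. Each point is deleted with probability at most $C/h$, so Chernoff's bound applies to all these chains at once.

Next, divide the $x$-axis into cells of width $\delta^{1/6}$, with an independent uniform shift. Let $\mathsf C_i^\circ$ be obtained by setting to $-\infty$ the entries whose $x$ is within $\delta^{1/5}$ of a cell boundary. Entries from different cells are now independent. On each cell, $h(1-\lambda)$ is within $\epsilon_\delta$ of a constant $g_0$, where $\epsilon_\delta\to0$. So there $\mathsf A_i^\circ$ lies between the arrays for the constant rates $1-(g_0\pm\epsilon_\delta)/h$. By scaling, (F2) and Step 1, these arrays converge to $\mathcal L-\delta(g_0\pm\epsilon_\delta)$, outside an event of probability $O(\delta^2)$. The array $\mathsf B_i^\circ$ is sandwiched in the same way. Since $G$ is monotone and $1$-Lipschitz in the supremum norm, \eqref{lind} holds for $\mathsf A_i^\circ$ and $\mathsf B_i^\circ$.

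Finally, compare $G(\mathsf A_i)-G(\mathsf A_i^\circ)$ with $G(\mathsf B_i)-G(\mathsf B_i^\circ)$. They differ by at most $C\delta$. Fix sequences that attain the two suprema up to $1/s$, independently of the shift. Both differences are at most $1/s$ unless one of these sequences uses a deleted entry, which has probability $O(\delta^{1/30})$. This proves \eqref{lind}. Summing over $i$ gives $\E F(\Phi(\mathsf A))-\E F(\Phi(\mathsf B))\to0$.

\emph{Step 3: the limit.} By (F2) and Step 1, $\Phi(\mathsf B)$ converges, outside an event of probability $O(\delta)$, to the value of $\Phi$ on the arrays $\mathcal L(x,(i-1)\delta;y,i\delta)-\delta g(i\delta,x)$. By (F3), the paths of length at least $-a$ are uniformly bounded and move by at most $C_a\sqrt\delta$ in time $\delta$. Sampling a nearly optimal path at the times $i\delta$ shows that the lower limit of this value is at least $\HH_1(g)$. Concatenating geodesics through a maximizing sequence shows that the upper limit is at most $\HH_1(g)$.
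\end{proof}

\begin{proof}[Proof of Proposition \ref{const}]
Apply Lemma \ref{dec} and Proposition \ref{DL} to $\lambda=\exp(-|z/h|^p/h)$. For $T_1,\dots,T_r\ge2$ with sum $T'$, we get
\begin{gather*}
0\le\E\HH(T')-\sum_k\E\HH(T_k)\le Cr,\\
\Big|\sd\HH(T')-\Big(\sum_k\Var\HH(T_k)\Big)^{1/2}\Big|\le C\sqrt r .
\end{gather*}
Take all $T_k$ equal to $T$, except for one in $[T,2T]$. Letting $T'\to\infty$ and then $T\to\infty$ shows that both limits exist and are finite. Also $T\gamma_p\ge-\E\HH(T)-C\ge cT^{1/3}-C$, because $\HH(T)\le\mathcal L(0,0;0,T)$. So $\gamma_p>0$.

By the scaling of $\mathcal L$, $\delta^{-1/3}\HH(\delta)\to F_2$ as $\delta\to0$. Concatenating $j$ independent pieces gives $\PP(\HH(2)\ge j^{2/3})>0$ for all large $j$. So $\HH(2)$ is unbounded above. Now take gaps $2\ell$ in \eqref{three}, and let $\Pi_k$ be the process in the $k$th square. Then $\E[L|\Pi_k]-\E L\ge L_k-\E L_k-Cs$. For large $s$ this exceeds $s$ with probability at least $c$. By independence, $\Var L\ge\sum_k\Var\E[L|\Pi_k]\ge crs^2$. Hence $\varsigma_p>0$.
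\end{proof}

\section{Concentration and mixing}\label{S4}

Let $M=C_*(\log v)^{1/p}$ with $C_*$ a large constant, and let $R=\lceil Mv\rceil$. Then $\sum_{j:|j-i|\ge R}A_{ij}\le v^{-100}$. An arc is \emph{long} if its length exceeds $R$, and a cut is \emph{short} if no long arc crosses it. Fix \emph{grid cuts}, including $0$ and $n$, with gaps in $[8R,16R]$. If $n<8R$, the only grid cuts are $0$ and $n$.

\subsection{Long arcs}

\begin{lemma}\label{long}
For any $k$ cuts with gaps at least $8R$, the probability that none of them is short is at most $v^{-40k}$. Moreover $\|D_a\|_4\le CR$ for every $a$.
\end{lemma}

\begin{proof}
We may assume $n\ge w=v$.

\emph{Case 1: $p=2$.} We have $H(\sigma)=2\sum(j-i)$, summed over the inversions $i<j$, $\sigma(i)>\sigma(j)$. The terms $j-i$ involving an arc of length $d$ add up to at least $d^2/2$. So deleting arcs of lengths $d_1,\dots,d_l$ and relabeling lowers $H$ by at least $\sum d_i^2/2$. Since $Z_{n-l}\le Z_n$,
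\begin{equation}\label{arcs}
\PP(\text{given arcs of lengths }d_1,\dots,d_l\text{ are present})\le\prod_ie^{-\beta d_i^2/2}.
\end{equation}
This gives the moment bound. An arc of length $d>R$ crosses at most $2d/R$ of the cuts. In a minimal family of long arcs crossing all $k$ cuts, each arc has a cut crossed by no other. A union bound over these families gives
\[
v^{-41k}\Big(1+\sum_{d>R}2d\,v^{82d/R}e^{-\beta d^2/2}\Big)^k\le v^{-40k}.
\]

\emph{Case 2: $p=1$.} The moment bound follows from Lemma \ref{walk}(b). Above $8w$, each upper option has probability at most $1/5$. So $W_j=\exp((D_j-8w)_+/2)$ satisfies
\begin{equation}\label{drift}
\E[W_{j+1}\mid D_0,\dots,D_j]\le0.8W_j+C .
\end{equation}
If $D_j>9w$, the conditional mean of $W$ at any time after $j+w$ is therefore at most $e^{-cw}W_j$. By iteration, $D$ exceeds $9w$ at $l$ given times with gaps at least $w$ with probability at most $Ce^{-cwl}$. By a union bound, the probability that $D$ exceeds $9w$ within distance $R$ of each of $l$ given cuts is at most $e^{-cwl}$, with a smaller $c$.

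Now condition on $D$, and take a cut $a$ near which $D\le9w$. If $a$ is not short, some row or column stays open for the $\lfloor R/2\rfloor$ steps before $a$, or for the $\lfloor R/2\rfloor$ steps after $a$. At least $R/5$ of these steps are not up steps. Each such step closes a given open row or column with probability at least $1/(18w+1)$. So this event has probability at most $36w\,e^{-R/(100w)}\le v^{-50}$, conditionally on all earlier choices. Altogether we obtain the bound $(v^{-50}+e^{-cw})^k$.
\end{proof}

\subsection{Partition functions of windows}

Let $\Delta(i,j)=|\{k\le i:\sigma(k)\le j\}|-\sum_{k\le i,\,l\le j}A_{kl}$. The \emph{state} $S_a$ is the set of arcs crossing $a$. It determines $\Delta(a,\cdot)$ and $\Delta(\cdot,a)$, and hence
\[
Y_a=v^{-1/2}|\Delta(a,a)|+v^{-3/2}\sum_{|j-a|\le R}\Big(1+\frac{|j-a|}v\Big)^3\big(|\Delta(a,j)|+|\Delta(j,a)|\big).
\]
A cut is \emph{good} if it is short and $Y_a\le\log^2v$. The cuts $0$ and $n$ are always good.

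Let $a<b$ be grid cuts and $J=(a,b]$. Let $\RR$ and $\CC$ be the sets of rows and columns of the arcs in $J^2$. Put $\mu_i=\sum_{j\in J}A_{ij}\asymp1$ and $B_{ij}=A_{ij}/(\mu_i\mu_j)$ for $(i,j)\in\RR\times\CC$. Given the arcs outside $J^2$, the bijection $\RR\to\CC$ has law proportional to $\prod B_{i\sigma(i)}$.

\begin{lemma}\label{window}
Suppose that $a$ and $b$ are good, and let $Y=1+Y_a+Y_b$.
\begin{itemize}
\item[(a)] $\log\per B\ge\Psi(B)+\frac12\log v-CY^2-C|J|/v$.
\item[(b)] If $|f_{ij}|\le1$ and $B'_{ij}=B_{ij}e^{f_{ij}}$, then $\log\per B'\le\Psi(B')+C\log v+C|J|/v$.
\item[(c)] If $p=2$, then $\log\per B\le\Psi(B)+\frac12\log v+CM+C|J|/v$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j\in J$ we have $\one_\CC(j)-\mu_j=G(j)-G(j-1)$, where $G=\Delta(b,\cdot)-\Delta(a,\cdot)$. The function $\Delta(a,\cdot)$ is $1$-Lipschitz, and it is at most $v^{-90}$ in absolute value at distance more than $R$ from $a$. The bound on $Y_a$, and likewise on $Y_b$, therefore gives $|G|\le v^{0.8}$. So $\CC$, and similarly $\RR$, has density at least $c$ in every subinterval of $J$ of length at least $v^{0.9}$.

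Let $1+\delta_i$ and $1+\delta_j'$ be the row and column sums of $B$. Then
\[
\delta_i=\sum_{j\in J}(G(j)-G(j-1))\frac{A_{ij}}{\mu_i\mu_j}.
\]
By Lemma \ref{scale}, the increments of $A_{ij}/\mu_j$ in $j$ are at most $Cv^{-2}e^{-|i-j|/(2v)}$. Put $d(i)=\min\{i-a,b-i\}$. Summation by parts gives
\begin{equation}\label{delta}
|\delta_i|,\ |\delta'_i|\le CYv^{-1/2}(1+d(i)/v)^{-3}+v^{-50}.
\end{equation}

(a) If $J=[n]$, take $P=B$ in Lemma \ref{perm}(a). Otherwise let $F(t)=\sum_{i\in\RR,\,i\le t}\delta_i-\sum_{j\in\CC,\,j\le t}\delta_j'$, so that $F(a)=F(b)=0$. If $d(t)\ge2R$, then $\RR$ and $\CC$ have equally many elements up to $t$. Hence $F(t)=\sum_{i\le t<j}B_{ij}-\sum_{j\le t<i}B_{ij}$. The terms with both indices in $(a+R,b-R]$ cancel by symmetry, so $|F(t)|\le1$. With \eqref{delta}, this gives for all $t$
\[
|F(t)|\le CY\sqrt v\,(1+d(t)/v)^{-2}+2 .
\]

Partition $J$ into intervals $J_l$ with lengths in $[v/3,v]$. Let $\RR_l=\RR\cap J_l$, $\CC_l=\CC\cap J_l$ and $F_l=F(\max J_l)$. Let $\alpha_l=\sum_{\RR_l}\delta_i$ and $\alpha'_l=\sum_{\CC_l}\delta'_j$. Define a matrix $E$ as follows. Spread mass $F_l$ uniformly on $\RR_l\times\CC_{l+1}$ and mass $\alpha_l-F_l$ uniformly on $\RR_l\times\CC_l$. Then add, on $\RR_l\times\CC_l$,
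\[
\frac{\delta_i-\alpha_l/|\RR_l|}{|\CC_l|}+\frac{\delta'_j-\alpha'_l/|\CC_l|}{|\RR_l|}.
\]
The row sums of $E$ are $\delta_i$ and its column sums are $\delta_j'$. On its support,
\[
B_{ij}\ge c/v,\qquad|E_{ij}|\le CYv^{-3/2}(1+d(i)/v)^{-2}+Cv^{-2}.
\]
So $P=B-E$ is doubly stochastic, and $\sum E_{ij}^2/B_{ij}\le CY^2+C|J|/v$. Apply Lemma \ref{perm}(a).

(b) We apply Lemma \ref{perm}(b) to $B'$. The column maxima contribute at most $C|J|/v$. Let $i$ be the $r$th largest element of $\RR$. By the density of $\RR$,
\[
\sum_{k\ge i}B'_{kj}\ge c\min\{r,v\}\,v^{-1}e^{-V(|i-j|/v+C)}.
\]
Therefore $\sum_jB'_{ij}x_{ij}\le C/\min\{r,v\}$. Sum over $r$.

(c) By the last bound, the rows with $r>v/\log v$ contribute at most $C\log\log v+C|J|/v$. The other rows lie within $Cv/\log v$ of $b$. For two such rows $i,k$ and $|i-j|\le R$, we have $B_{kj}\ge(1-CM/\log v)B_{ij}$. Hence $x_{ij}\le(1+CM/\log v)/r$. By \eqref{delta}, these rows contribute at most $\frac12\log v+CM$.
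\end{proof}

\subsection{Concentration of linear statistics}

For a matrix $f$, write $\langle f\rangle=\sum_if_{i\sigma(i)}$.

\begin{proposition}\label{conc}
Let $g\ge\log^4v$, and let $I$ be an interval of length at most $gR$. There is an event $\mathcal G$ of probability at least $1-e^{-g}$ such that the following hold.
\begin{itemize}
\item[(a)] For every $f$ supported on $I^2$ with $|f|\le1$,
\[
\E[e^{\langle f\rangle};\mathcal G]\le\exp\Big(\sum A_{ij}(e^{f_{ij}}-1)+CMg\Big).
\]
\item[(b)] Let $C\le y\le\log^2v$, and take $k$ grid cuts whose $R$-neighborhoods lie in $I$. The probability that $\mathcal G$ occurs and all these cuts are short with $Y_a\ge y$ is at most $\exp(CMg-cy^2k)$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $a<b$ be grid cuts. Let $|f|\le1$ be supported on the square of a subinterval of $(a,b]$, at distance at least $2R$ from those of $a,b$ that are not $0$ or $n$. If $a$ and $b$ are good, all rows and columns of this subinterval belong to $\RR$ and $\CC$, and $\mu_i=1-O(v^{-100})$ there. By Lemma \ref{window}(a) and (b),
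\begin{equation}\label{mgf}
\E[e^{\langle f\rangle};a,b\text{ good}]\le\exp\Big(\sum A_{ij}(e^{f_{ij}}-1)+S\Big),\quad S=C\frac{b-a}v+C\log^4v .
\end{equation}

\emph{Step 2.} Let $a'$ be a short cut. Then $\Delta(a',j)$ and $\Delta(j,a')$ are, up to sign and an error $v^{-90}$, centered counts of arcs in the intersection of a quadrant with $(a'-R,a'+R]^2$. This set has $A$-mass at most $Cve^{-|j-a'|/(2v)}$. Give index $j$ a weight proportional to $v^{-1}(1+|j-a'|/v)^{-2}$, and give $\Delta(a',a')$ a constant weight. We obtain
\[
Y_{a'}\le1+\sum_\alpha\pi_\alpha|X_\alpha|,\qquad X_\alpha=\langle f^\alpha\rangle-\sum A_{ij}f^\alpha_{ij}.
\]
Here $\pi$ is a probability vector, and the $f^\alpha$ are deterministic and supported on that square, with $|f^\alpha|\le v^{-1/3}$ and $\sum A_{ij}(f^\alpha_{ij})^2\le C$. By Jensen's inequality, $e^{\theta(Y_{a'}-1)}\le\sum_\alpha\pi_\alpha(e^{\theta X_\alpha}+e^{-\theta X_\alpha})$.

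Multiply these inequalities over $k$ grid cuts and take $\theta=cy$. A bound of the form \eqref{mgf} on some event then shows that, on this event, the $k$ cuts are all short with $Y_{a'}\ge y$ with probability at most $e^{S-cy^2k}$. In particular (a) implies (b).

\emph{Step 3.} Suppose that $a,b$ are good and that none of the $k\ge\log^4v$ grid cuts between them is good. Either half of these cuts are not short, or half are short with $Y_{a'}>\log^2v$. By Lemma \ref{long} and Steps 1--2, this has probability at most
\[
2^kv^{-20k}+2^k\exp(CMk-ck\log^4v)\le v^{-10k}.
\]
Let $\mathcal G$ be the event that, on each side of $I$, one of the first $\lceil g\rceil+1$ grid cuts at distance at least $2R$ from $I$ is good. Here $0$ and $n$ are allowed at any distance. Summing the last bound over maximal runs of cuts that are not good gives $\PP(\mathcal G^c)\le e^{-g}$. Summing \eqref{mgf} over the possible pairs $a,b$ gives (a).
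\end{proof}

Take $g=\log^4v$ and apply (a) to $\pm v^{-1/2}f$. For $|f|\le1$ supported on $I^2$ with $|I|\le R\log^4v$, we get
\begin{equation}\label{lin}
\PP\Big(\Big|\langle f\rangle-\sum A_{ij}f_{ij}\Big|>\sqrt v\log^6v\Big)\le v^{-100}.
\end{equation}

\subsection{Mixing}

\begin{proposition}\label{mix}
Let $g\ge w^{1.01}$ and $t+g\le n$. The joint law of the restrictions of $\sigma$ to $(0,t]^2$ and $(t+g,n]^2$ is within total variation distance $\exp(-(g/w)^{1/5})$ of the product of its marginals.
\end{proposition}

\begin{proof}
Let $\sigma'$ be an independent copy of $\sigma$. It suffices to exchange the right-hand restrictions of $\sigma$ and $\sigma'$, outside an event of the stated probability, by an operation that preserves their joint law and their left-hand restrictions.

\emph{Case 1: $p=1$.} Given the walk, the two restrictions are independent. Their laws depend only on the walk before $t$ and after $t+g$, respectively. We exchange the two walks at their first meeting between these times, so we must bound the probability that they do not meet.

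Let $G$ be the distance between the walks, and let $b=\lceil\sqrt w\,(g/w)^{1/4}\rceil$. By Lemma \ref{walk}(b), $G<b$ throughout, except with probability $Cg\sqrt w\exp(-c(g/w)^{1/4})$. Before they meet, $G$ changes at every $k$ with $\one[\sigma(k)\ge k]\ne\one[\sigma'(k)\ge k]$. Given $\sigma'$, the number of such $k\in(t,t+g]$ is at least $\langle f\rangle$ for an indicator $f$ on $(t,t+g]^2$ with $\sum A_{ij}f_{ij}\ge cg$. Apply Proposition \ref{conc}(a) to $-f$. There are then at least $cg$ changes, except with probability $2e^{-g/R}$.

By Lemma \ref{walk}(a), each change is $-1$ with conditional probability at least $1/2$, and is $+1$ otherwise. Let $\vartheta=\pi/(2b)$, and let $\nu$ count the changes so far. Then $\sin(\vartheta G)(\cos\vartheta)^{-\nu}$ is a supermartingale until $G$ reaches $0$ or $b$. So $cg$ changes occur before that time with probability at most $Cb\exp(-cg/b^2)$. These three bounds give the claim.

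\emph{Case 2: $p=2$.} Let $y=(\log w)^{1/3}$, so that $M\ll y^2\ll\log w$. Call a grid cut \emph{regular} if it is short and $Y_a\le y$. There are $k\asymp g/R$ grid cuts in $(t,t+g)$. By Lemma \ref{long}, Proposition \ref{conc}(b) and a union bound over subsets, at most $k/10$ of them are irregular, except with probability $Ce^{-ck}$. In that case, for at least $k/2$ windows between consecutive grid cuts, both ends are regular in both copies.

The law of the states at the grid cuts is proportional to a product of window weights $\mathsf T(S_a,S_b)$. For compatible states, $\mathsf T$ is $\per(A_{ij})_{\RR\times\CC}$ times the $A$-weight of the arcs in $S_b\setminus S_a$. Any two short states are compatible. For regular states, Lemma \ref{window}(a) and (c) give
\[
\log\per(A_{ij})_{\RR\times\CC}=\sum_{\RR}\log\mu_i+\sum_{\CC}\log\mu_j+\Psi(B)+\tfrac12\log w+O(y^2).
\]
The state $S_a$ affects $\RR$ and $\CC$ only within distance $R$ of $a$, and similarly for $S_b$. Entries of $B$ joining these two zones are negligible. So the right side is a function of $S_a$ plus a function of $S_b$, up to $O(y^2)$. Hence there are functions $\varphi,\varphi'$ such that, on regular states,
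\[
\epsilon\,\mathsf T(S_a,S_b)\le\varphi(S_a)\varphi'(S_b)\le\mathsf T(S_a,S_b),\qquad\epsilon=e^{-Cy^2}=w^{-o(1)} .
\]

Given the states, mark each window with regular ends independently with probability $\varphi\varphi'/\mathsf T\ge\epsilon$. The weight of a marked window factorizes. At the first window in $(t,t+g)$ that is marked in both copies, exchange all states and marks from its right end onward. This is a weight-preserving involution. Given the states, the interiors of the windows are independent, so we may exchange the interiors to the right as well. The failure probability is at most $Ce^{-ck}+(1-\epsilon^2)^{k/2}$, which gives the claim.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

In this section $h=(w/\sqrt v)^{p/(p+1)}$, $s=h^{1/2}$ and $\ell=h^{3/2}$. For integers $a<b$, let $L_\sigma[a,b]$ be the length of the longest increasing subsequence of $\sigma$ within $(a,b]^2$. Let $\FF_a$ be generated by the restriction of $\sigma$ to $(0,a]^2$.

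Apply $\phi(x)=\int_0^xu_{\lceil y\rceil}\,dy$ to both coordinates. This preserves chains, maps $(0,n]^2$ to $(0,N]^2$, and turns $\rho$ into
\begin{equation}\label{lam}
\lambda(x,y)=\exp\big(-\beta|\phi^{-1}(x)-\phi^{-1}(y)|^p\big).
\end{equation}
Since $-\log\lambda\asymp|z/h|^p/h$, this intensity is admissible at scale $s$.

\subsection{Two preliminary propositions}

Let $I=(a,b]$ and $m=b-a$. As in \cite{MS}, we give the permutation random coordinates. Let $\xi$ and $\xi'$ be the identity outside $I$. On the integers of $I$, let them be the order statistics of two independent samples of $m$ uniform points in $(a,b]$, independent of $\sigma$. Put $\omega=\{(\xi(k),\xi'(\sigma(k))):k\in[n]\}$.

\begin{proposition}\label{sweep}
Let $v\le m\le v^{3/2}$ and $\epsilon=\sqrt m\,v^{-1}\log^9v$. One can couple $\omega$ with Poisson processes $\Pi^-\subset\Pi\subset\Pi^+$ on $I^2$, of intensities $(1-\epsilon)\rho$, $\rho$ and $(1+\epsilon)\rho$, which are independent of $\FF_a$, so that with probability at least $1-v^{-10}$:
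\begin{itemize}
\item $\Pi^-\subset\omega\cap I^2\subset\Pi^+$;
\item $|\xi(k)-k|$ and $|\xi'(k)-k|$ are at most $\sqrt m\log v$ for all $k$;
\item all cuts in $[a,b]$ are short.
\end{itemize}
Moreover $\|L_\sigma[a,b]-L_\Pi[a,b]\|_2\le C(m/v)^{3/2}\log^9v$.
\end{proposition}

\begin{proof}
Label the $\nu$ points of $\omega\cap I^2$ at random. Given the other points, their joint density on $(I^2)^\nu$ is proportional to $e^{-\beta H}$, evaluated at the induced permutation. Resample them one after another, each from its conditional density $q$ given all the other points. Every intermediate configuration has the law of $\omega$, and the restriction to $(0,a]^2$ is unchanged. We couple the final configuration with the Poisson processes.

\emph{Step 1: the conditional density.} Let
\[
f^{ij}_{kl}=w^{-1}V'((l-k)/w)\,\big(\one[l\ge j]-\one[k\ge i]\big).
\]
Let $\mathcal E$ be the event that the last two listed properties hold, together with the following estimates for all $i,j\in I$ with $|i-j|\le3R$:
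\begin{itemize}
\item $|\langle f^{ij}\rangle-\sum_{k,l}A_{kl}f^{ij}_{kl}|\le Cv^{-1/2}\log^7v$;
\item at most $C\sqrt v\log^6v$ indices $k$ with $|k-i|\le5R$ have $|\sigma(k)-k|\le1$;
\item $|\nu-\sum_{k,l\in I}A_{kl}|\le C\sqrt v\log^6v$.
\end{itemize}
When the cuts are short, each of these statistics, or $m-\nu$ in the last case, involves only one or two squares of side $O(R)$. So $\PP(\mathcal E^c)\le v^{-30}$, by Lemma \ref{long}, \eqref{lin} and the standard bound for uniform order statistics.

Assume $\mathcal E$. Remove one point, and let $\tau\in S_{n-1}$ be the remaining pattern. Reinsert the point at $(x,y)\in\mathcal D:=I^2\cap\{|x-y|\le2R\}$, where it gets ranks $(i,j)$. Then $|i-x|$ and $|j-y|$ are at most $\sqrt m\log v+2$. The displacement $\tau(k)-k$ changes by $\one[\tau(k)\ge j]-\one[k\ge i]$, which is nonzero for $O(R)$ indices. By Taylor expansion, the new value of $\beta H$ is
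\[
\beta H(\tau)+\beta|i-j|^p+\langle f^{ij}\rangle+O(v^{-1/2}\log^7v).
\]
Here $\langle f^{ij}\rangle$ is evaluated at the permutation before the removal. The removal shifts each rank by at most one, so it changes the indicators for $O(1)$ points. For $p=1$, the remaining errors come only from points with $|\sigma(k)-k|\le1$.

By Lemma \ref{scale}(b), increasing $i$ by one changes $\sum A_{kl}f^{ij}_{kl}$ by $\log u_i-\log u_{i+1}+O(v^{-2})$. By the symmetry of $A$, the same holds for $j$. So this sum equals $-\log(u_iu_j)+O(m/v^2)$ plus a constant. Put $\epsilon_0=\epsilon/\log v$ and $Z=\int_{\mathcal D}\rho\asymp m$. Since $A_{ij}=\rho(x,y)e^{O(\epsilon_0)}$, we conclude that
\begin{equation}\label{dens}
q(\,\cdot\mid\mathcal D)=e^{O(\epsilon_0)}\rho/Z\ \text{ on }\mathcal D,\qquad\nu=Z(1+O(\epsilon_0)).
\end{equation}

\emph{Step 2: the coupling.} Take an independent Poisson process on $I^2\times[0,1]\times\mathbb R_+$ with intensity $\rho$ times Lebesgue measure. Call the last two coordinates the mark and the arrival time. At each resampling, first decide with extra randomness whether the new point lies in $\mathcal D$. Suppose that it does and that $\mathcal E$ holds. Then read the unread points located in $\mathcal D$ in order of arrival, and accept the first one whose mark is at most $e^{-C\epsilon_0}Zq(\,\cdot\mid\mathcal D)/\rho$. By \eqref{dens} this threshold lies in $[e^{-2C\epsilon_0},1]$, so this is exact rejection sampling. In the other cases use extra randomness.

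A new point outside $\mathcal D$ violates $\mathcal E$. So with probability $1-v^{-28}$, all configurations satisfy $\mathcal E$ and all $\nu$ points come from rejection sampling.

Let $\Pi^+$ and $\Pi$ consist of the points that arrive by times $1+\epsilon$ and $1$. Let $\Pi^-$ consist of those whose arrival time and mark are both at most $\sqrt{1-\epsilon}$. Since $\epsilon\gg\epsilon_0$ and $\epsilon^2m\ge\log^{18}v$, the following hold except with probability $v^{-20}$. The process $\Pi^+$ has no point outside $\mathcal D$. Fewer than $\nu$ points arrive by time $\sqrt{1-\epsilon}$. More than $\nu$ points with mark at most $e^{-2C\epsilon_0}$ arrive by time $1+\epsilon$. These facts give the inclusions.

Finally, $\Pi^-$ is an independent thinning of $\Pi^+$ with deletion probability at most $2\epsilon$. Thinning a longest chain, whose size has $L^2$ norm at most $Cm/\sqrt v$, gives $\|L_{\Pi^+}-L_{\Pi^-}\|_2\le C\epsilon m/\sqrt v$. The exceptional event contributes $O(1)$.
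\end{proof}

From now on we write $L$ for $L_\sigma$.

\begin{proposition}\label{pcut}
If $t-a$ and $b-t$ are at least $w^{1.01}$, then $\|L[a,b]-L[a,t]-L[t,b]\|_2\le Cw^{0.01}s$.
\end{proposition}

\begin{proof}
Here $v=w$, $\ell\le\sqrt w$ and $s\ge w^{1/8}$. Let $K=\lceil w^{0.005}\rceil$ and $m'=\lceil whK^{-1}\log^2w\rceil$. Apply Proposition \ref{sweep} to $I=(t-m',t+m']\cap(0,n]$, and work on its good event. Apply $\phi$, and move the origin to $(\phi(t),\phi(t))$. We have $\epsilon h\le C\ell w^{-1/2}K^{-1/2}\log^{10}w\le1$, so $\Pi^\pm$ have admissible intensities. The random coordinates are within $Cs K^{-1/2}\log^2w<s$ of the deterministic ones.

Take a longest chain in $(a,b]^2$. If $a\ge t-m'$, let $P$ be the lower corner of this square in the random coordinates. It is well placed. Otherwise choose a time in $\ell\mathbb Z$ about halfway between the start of $I$ and the origin. The cuts near this time are short. So there is a point $P$ at this time, comparable with every point of the chain, with $|z(P)|\le CM\sqrt w$. Since $K|t(P)|/h\asymp\sqrt w\log^2w$, this $P$ is well placed too. Choose $Q$ on the other side in the same way.

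Points below $O_-$ have both ranks at most $t$, and points above $O_+$ have both ranks larger than $t$. So Lemma \ref{cut} gives $0\le L[a,b]-L[a,t]-L[t,b]\le\Xi s$. On the exceptional event this difference is at most $2D_t$, and Lemma \ref{long} applies.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\paragraph{Case 1: $n\le v^{1.05}$.} Proposition \ref{sweep} with $I=(0,n]$ gives $\|LIS(\sigma)-\hat L\|_2\le Cv^{0.08}$. This suffices because $N^{1/3}\ge cv^{1/6}$.

\paragraph{Case 2: $n>v^{1.05}$.} Here $v=w$. Choose integers $0=t_0<\dots<t_r=n$ with gaps in $[w^{1.04},2w^{1.04}]$, and put $L_k=L[t_{k-1},t_k]$. Let $\chi=N/(r\ell)\ge cw^{0.04}$ and
\[
\mathsf e=w^{-0.01}\sqrt\chi\,s\ge cw^{0.01}s .
\]
The error in Proposition \ref{sweep} is at most $s$ for intervals of these lengths or shorter.

We first show that for $0<k<r$ and $t=t_k$,
\begin{equation}\label{future}
\big\|\E[L[t,n]\mid\FF_t]-\E L[t,n]\big\|_2\le C\mathsf e .
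\end{equation}
Let $g=\lceil w^{1.01}\rceil$. By Proposition \ref{pcut}, we may replace $L[t,n]$ by $L[t,t+g]+L[t+g,n]$. The first term has standard deviation at most $C\mathsf e$, by Proposition \ref{sweep} and Lemma \ref{dec}. Write the second as the sum over $j\ge0$ of
\[
X_j=L[t+2^jg,n]-L[t+2^{j+1}g,n]\in[0,2^{j+1}g],
\]
where empty squares contribute $0$. By Proposition \ref{mix},
\[
\|\E[X_j|\FF_t]-\E X_j\|_2\le C2^jg\exp\big(-\tfrac12(2^jg/w)^{1/5}\big).
\]
These bounds sum to at most $1$, which proves \eqref{future}.

Consider the Poisson passage time in $(t_{k-1},t_k]^2$. By Proposition \ref{sweep}, the quadratic Wasserstein distance from its law to the conditional law of $L_k$ given $\FF_{t_{k-1}}$ has $L^2$ norm at most $s$. Use the conditional quantile coupling for each $k$, with an independent uniform variable. This gives variables $\hat L_k$ with the Poisson laws and $\|L_k-\hat L_k\|_2\le s$. Let $\mathcal G_k$ be generated by $\FF_{t_k}$ and the first $k$ uniform variables. Then $\hat L_k$ is $\mathcal G_k$-measurable and independent of $\mathcal G_{k-1}$.

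By Proposition \ref{pcut}, $L[0,n]$ is within $C\mathsf e$ in $L^2$ of $L[0,t_{k-1}]+L_k+L[t_k,n]$. Together with \eqref{future}, this shows that the martingale differences
\[
\E[L[0,n]\mid\mathcal G_k]-\E[L[0,n]\mid\mathcal G_{k-1}]-(\hat L_k-\E\hat L_k)
\]
have norm at most $C\mathsf e$. By orthogonality,
\[
\Var\Big(LIS(\sigma)-\sum_k\hat L_k\Big)\le Cr\mathsf e^2=Cw^{-0.02}Nh^{-1/2}.
\]
Proposition \ref{pcut} also gives
\[
\Big|\E LIS(\sigma)-\sum_k\E\hat L_k\Big|\le Crw^{0.01}s\le Cw^{-0.03}N/h .
\]
The $\hat L_k$ are independent, so they can be realized as the passage times in the diagonal squares of one Poisson process with intensity $\rho$. By Lemma \ref{dec}, both bounds also hold with $\hat L$ in place of $LIS(\sigma)$. This completes the proof. \qed

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T4}}\label{S6}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
We have $v\to\infty$. Keep the notation $h,s,\ell$ of Section \ref{S5}. The ratio $N/\ell$ is bounded in parts (i) and tends to infinity in the other parts. In each case the errors in Theorem \ref{T3} are negligible relative to the asserted asymptotics. So it suffices to treat the Poisson process with intensity \eqref{lam} on $(0,N]^2$.

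\emph{Parts (i).} We use the scale $N^{1/3}$. Take a point with $z=N^{2/3}x$ that lies near index $i$. By Lemma \ref{scale}(b), uniformly for bounded $x$,
\[
N^{2/3}(1-\lambda)=\beta N^{2/3}\big(2N^{2/3}|x|/u_i\big)^p+o(1).
\]
By Lemma \ref{scale}(d), this converges to $2\theta|x|$ for $p=1$ and to the stated $g$ for $p=2$. The lower bound in \eqref{adm} holds at this scale, so Proposition \ref{DL} applies.

\emph{The other parts.} Let $h_i=(wu_i/2)^{p/(p+1)}\asymp h$, and fix a large $T$. Divide $(0,N]$ into successive blocks, where a block starting at index $i$ has length $Th_i^{3/2}$. The last block absorbs the remainder.

On all but a vanishing fraction of the blocks, $u$ is constant up to a factor $1+o(1)$. For $p=1$ this holds because $\log u$ varies by $O_T(h^{-1/2})$ on a block. For $p=2$ we have $n/w\to\infty$, and Lemma \ref{scale}(b) and (c) show that $\max|d_i|>\epsilon$ on at most $C\epsilon^{-3}$ blocks.

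On the remaining blocks, Proposition \ref{DL} applies at scale $h_i^{1/2}$ with $g=|x|^p$. So the passage time in such a block has mean $2Th_i^{3/2}+(\E\HH(T)+o(1))h_i^{1/2}$ and variance $(\Var\HH(T)+o(1))h_i$. On every block, the passage time minus twice the length has $L^4$ norm $O_T(s)$. By Lyapunov's theorem, the sum over the blocks is asymptotically Gaussian.

By Lemma \ref{dec}, replacing $\hat L$ by this sum changes the mean by $O(N/(Th))$. It changes the centered variable by $O((N/T)^{1/2}h^{-1/4})$ in $L^2$. Let $n\to\infty$ and then $T\to\infty$, and use Proposition \ref{const}. We obtain the central limit theorem, together with
\[
2N-\E\hat L\sim\gamma_p\sum_iu_ih_i^{-1},\qquad\Var\hat L\sim\varsigma_p^2\sum_iu_ih_i^{-1/2}.
\]
Evaluating these sums with Lemma \ref{scale}(c) and (d) gives the stated formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We use a renewal structure, as Basu and Bhatnagar \cite{BB} did for Kendall's $\tau$. Constants may depend on $\beta$. Call $\sigma$ \emph{indecomposable} if $D_a>0$ for all $0<a<n$. We first show that this has probability at most $Ce^{-cn}$.

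For $p=1$, Lemma \ref{walk}(a) shows that $D$ decreases from any positive state with probability at least $c$. It also gives the drift condition \eqref{drift}. Together these give an exponential tail for the return time to $0$, uniformly in $n$.

For $p=2$, let $R$ be a large constant. The union bound following \eqref{arcs} shows that $k$ given grid cuts all fail to be short with probability at most $100^{-k}$. So, except with exponentially small probability, at least $cn$ windows have two short ends. Given the states, the windows are independent. In each such window the increasing bijection $\RR\to\CC$ has probability at least $c$, and it leaves the middle cut uncrossed. This proves the bound.

Let $z_m$ be the total weight of the indecomposable permutations of $[m]$. We have $Z_mZ_{m'}\le Z_{m+m'}\le C^{m+m'}$, so $\Lambda=\lim Z_m^{1/m}$ is finite and $Z_m\le\Lambda^m$. Hence $z_m\Lambda^{-m}\le Ce^{-cm}$. The series $\sum_{m\ge0}Z_mx^m=(1-\sum_mz_mx^m)^{-1}$ has radius of convergence $1/\Lambda$, which forces $\sum_mz_m\Lambda^{-m}=1$.

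Thus $\sigma$ is a concatenation of independent, identically distributed indecomposable blocks with exponentially decaying sizes, conditioned on a renewal at $n$. The length $LIS$ is additive over the blocks. By the renewal theorem, the conditioning changes the law of the blocks up to the first renewal after $n-n^{1/4}$ by $o(1)$ in total variation. The remaining blocks contribute at most $n^{1/4}$. The central limit theorem for renewal--reward processes now gives the result. The variance is positive because the blocks of sizes $1$ and $2$ both have $LIS$ equal to $1$.
\end{proof}

\end{document}
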